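\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\leb}{\mathcal{L}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\MCP}{\mathrm{MCP}}
\newcommand{\CD}{\mathrm{CD}}
\newcommand{\ud}{\,\mathrm{d}}

\title{Poincar\'e inequalities and the confluence of geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a doubling geodesic space which supports a $1$-Poincar\'e inequality, but is not bi-Lipschitz equivalent to any doubling geodesic space satisfying the segment inequality of Cheeger--Colding, the democratic condition of Lott--Villani, or a measure contraction property. The measure on the second space is arbitrary. Thus the quasiconvex curves in the known characterizations of Poincar\'e inequalities cannot be turned into geodesics by a bi-Lipschitz change of metric.
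\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
The segment inequality of Cheeger and Colding \cite{CC96} says that, under a lower Ricci curvature bound, the geodesics joining the points of a ball are evenly spread out. Together with the doubling condition it yields a Poincar\'e inequality \cite{CC00}. The same mechanism works for metric measure spaces. Poincar\'e inequalities have been derived from the democratic condition \cite{LV07} and from the measure contraction property $\MCP(K,N)$, see \cite{vR08,EB19}, and both hypotheses bound the congestion of geodesics.

There are converse results if one allows quasiconvex curves in place of geodesics. A complete doubling space supports a $1$-Poincar\'e inequality precisely when it has Semmes pencils of quasiconvex curves \cite{Sem96,FO19,DEKS21}. It supports a $p$-Poincar\'e inequality for some finite $p$ precisely when quasiconvex curves can mostly avoid sets of small measure \cite{EB19}.

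For geodesics, a converse can only be expected up to a change of metric. Poincar\'e inequalities are bi-Lipschitz invariant, and the segment inequality is not; see Example~\ref{ex:cone}. This leads to the following question.
\begin{quote}
\emph{Is every complete doubling space with a $1$-Poincar\'e inequality bi-Lipschitz equivalent to a doubling geodesic space which satisfies the segment inequality?}
\end{quote}
We do not know of a printed source for the question in this form, nor of an earlier answer. The closest results point in the positive direction. By \cite{DJS19} and \cite[Theorem 1.4]{CS20}, such a space has a canonical bi-Lipschitz equivalent metric, the essential metric, in which any two sets of positive measure are joined by a positive modulus family of $C$-quasiconvex curves, for every $C>1$.

We show that the answer is negative. This remains so if the segment inequality is replaced by the following much weaker requirement.

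\begin{definition}\label{def:diffuse}
Let $(Y,\rho)$ be a proper geodesic space and $\mu$ a locally doubling measure on $Y$. We say that $(Y,\rho,\mu)$ has \textbf{diffuse geodesics} if for every $\varepsilon\in(0,1)$ there is $\delta>0$ with the following property. Let $B$ be a ball of radius $r\le\delta$, let $B_0,B_1\subset B$ be balls of radius $\varepsilon r$, and let $U\subset Y$ be an open set with $\mu(U\cap 2B)\le\delta\mu(B)$. Then some geodesic from $B_0$ to $B_1$ has length at most $\varepsilon r$ inside $U$.
\end{definition}

\begin{theorem}\label{thm:main}
There are a proper geodesic space $(X,d)$ and a measure $m$ on $X$ with the following properties.
\begin{itemize}
\item[(1)] \textbf{Regularity.} The measure $m$ is doubling, and there is $Q>2$ such that $m(B(x,r))\simeq r^Q$ for all $x\in X$ and $0<r\le1$.
\item[(2)] \textbf{Poincar\'e inequality.} The space $(X,d,m)$ supports a $1$-Poincar\'e inequality.
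\item[(3)] \textbf{Confluence.} If $\rho$ is a geodesic metric on $X$ which is bi-Lipschitz equivalent to $d$, and $\mu$ is any locally doubling measure on $X$, then $(X,\rho,\mu)$ does not have diffuse geodesics.
\end{itemize}
The exponent $Q$ can be taken arbitrarily close to $2$.
\end{theorem}

In (3) the bi-Lipschitz constant is unrestricted and $\mu$ may be singular with respect to $m$. There is also a compact example, see Remark~\ref{rem:compact}.

\subsection{Segment inequalities and measure contraction}
The conditions mentioned above all imply that geodesics are diffuse. To state this, write $\mu_A=\mu|_A/\mu(A)$, and let $\ev_t(\gamma)=\gamma(t)$ for constant speed geodesics $\gamma\colon[0,1]\to Y$.

\begin{proposition}\label{prop:conditions}
Let $(Y,\rho)$ be a proper geodesic space with a locally doubling measure $\mu$. Suppose that one of the following holds for all balls $B$ of radius $r\le r_0$, with constants independent of $B$.
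\begin{itemize}
\item[(1)] \textbf{$L^p$-segment inequality.} There is $p\in[1,\infty)$ such that, for all lower semicontinuous $g\ge0$,
\[
\iint\Big(\inf_\gamma\int_\gamma g\Big)\ud\mu_B(x)\ud\mu_B(y)\le Cr\Big(\int g^p\ud\mu_{2B}\Big)^{1/p},
\]
where $\gamma$ ranges over the geodesics from $x$ to $y$.
\item[(2)] \textbf{Democratic condition.} There is a probability measure $\Pi$ on geodesics with $(\ev_0,\ev_1)_*\Pi=\mu_B\otimes\mu_B$ and $\int_0^1(\ev_t)_*\Pi\ud t\le C\mu/\mu(B)$.
\item[(3)] \textbf{Weak measure contraction.} For every $x\in B$ and every Borel set $A\subset B$ of positive measure there is a probability measure $\Pi$ on geodesics starting at $x$ with $(\ev_1)_*\Pi=\mu_A$ and $(\ev_t)_*\Pi\le C(t)\mu/\mu(A)$ for $0<t\le1$. Here $C\colon(0,1]\to(0,\infty)$ is a fixed non-increasing function.
\end{itemize}
Then $(Y,\rho,\mu)$ has diffuse geodesics.
\end{proposition}

The usual segment inequality is (1) with $p=1$. A space with a measure of full support that satisfies $\MCP(K,N)$, $N<\infty$, is proper, geodesic and locally doubling, and (3) holds with $C(t)=Ct^{-N}$; see \cite{Oht07}. The curvature-dimension condition $\CD(K,N)$ implies $\MCP(K,N)$ by \cite{Raj12}. We obtain the following consequence.

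\begin{corollary}\label{cor:main}
The space $(X,d)$ of Theorem~\ref{thm:main} is not bi-Lipschitz equivalent to any space as in Proposition~\ref{prop:conditions}. In particular it is not bi-Lipschitz equivalent to the support of an $\MCP(K,N)$ or $\CD(K,N)$ space, for any $K\in\R$ and $N<\infty$.
\end{corollary}

Unrectifiability alone cannot give such a conclusion, since the Heisenberg group satisfies $\MCP(0,5)$ by \cite{Jui09}.

\subsection{The construction and the direction of maximal speed}
We obtain $X$ by gluing a Cantor set of copies of the plane, in the manner of Laakso \cite{Laa00}. At each scale the sheets are glued along a square grid and along pairs of disjoint collinear slits. The directions of the slits are dense in the circle. A geodesic which has to visit both slits of a pair runs along the segment between them, whatever its endpoints are.

The main task is to show that a change of metric cannot remove this effect. Let $\varphi\colon X\to\R^2$ be the projection, and suppose that a metric $\rho$ has diffuse geodesics. Near a typical point we choose a direction in which $\varphi$ moves almost as fast as possible along curves of unit $\rho$-speed. Diffuseness turns this almost everywhere information into a distance estimate for all nearby pairs of points. We then find slits pointing nearly in that direction, and the estimate confines the geodesics between them to a thin strip.

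\subsection{Organization}
Section~\ref{sec:preli} fixes notation and contains the proof of Proposition~\ref{prop:conditions}. In Section~\ref{sec:space} we construct $X$ and prove parts (1) and (2) of Theorem~\ref{thm:main}. Section~\ref{sec:speed} describes metrics with diffuse geodesics near a typical point. Part (3) is proved in Section~\ref{sec:confluence}.

\section{Preliminaries}\label{sec:preli}
Our general reference is \cite{HKST15}. Balls are open, and $\sigma B(x,r)=B(x,\sigma r)$. Geodesics are always length minimizing. A geodesic between two points of a ball $B$ lies in $2B$. We write $A\simeq A'$ if the ratio of $A$ and $A'$ is bounded above and below by positive constants.

\subsubsection*{Doubling measures}
Measures are Borel, and positive and finite on balls. A measure $\mu$ is \emph{doubling} if $\mu(2B)\le C_\mu\,\mu(B)$ for all balls $B$, and \emph{locally doubling} if this holds for all balls of radius at most $1$. For a locally doubling measure on $(Y,\rho)$, almost every point $z_0$ of a measurable set $Z$ is a density point \cite[Section 3.4]{HKST15}. At such a point
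\begin{equation}\label{eq:dense}
\sup_{x\in B(z_0,R)}\rho(x,Z)=o(R)\qquad\text{as }R\to0,
\end{equation}
because a ball of radius $\varepsilon R$ in $B(z_0,2R)$ carries a definite fraction of its measure.

\subsubsection*{Poincar\'e inequalities}
A space $(X,d,m)$ supports a \emph{$1$-Poincar\'e inequality} if there are $C,\sigma\ge1$ such that
\begin{equation}\label{eq:PI}
\inf_{c\in\R}\int|f-c|\ud m_B\le Cr\int g\ud m_{\sigma B}
\end{equation}
for every ball $B$ of radius $r$, every locally integrable $f$ and every upper gradient $g$ of $f$. By a theorem of Keith \cite[Theorem 2]{Kei03}, in a complete doubling space it is enough to check \eqref{eq:PI} for Lipschitz $f$ and
\[
g(x)=\Lip f(x):=\limsup_{y\to x}\frac{|f(x)-f(y)|}{d(x,y)}.
\]

\subsubsection*{Diffuse geodesics}
We check that the standard conditions imply Definition~\ref{def:diffuse}.

\begin{proof}[Proof of Proposition~\ref{prop:conditions}]
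Fix $\varepsilon$, and let $B,B_0,B_1,U$ be as in Definition~\ref{def:diffuse}, with $\delta\le\min\{r_0,1/2\}$. By doubling there is $c>0$, depending only on $\varepsilon$ and $C_\mu$, with $\mu(B_k)\ge c\mu(B)$ for $k=0,1$. Let $T$ be the infimum of $\int_\gamma\chi_U$ over all geodesics $\gamma$ from $B_0$ to $B_1$.

In case (1), taking $g=\chi_U$ gives $c^2T\le Cr\delta^{1/p}$. In case (2), the $\Pi$-mean of $\int_\gamma\chi_U$ is at most $2rC\delta$, so $c^2T\le2rC\delta$. In case (3), take $x\in B_0$ and $A=B_1$, and treat the times $t\le\varepsilon/4$ separately. This gives
\[
T\le2r\Big(\frac\varepsilon4+\frac{C(\varepsilon/4)\,\delta}{c}\Big).
\]
In each case $T<\varepsilon r$ if $\delta$ is small enough.
\end{proof}

\begin{example}\label{ex:cone}
The Euclidean cone of angle $4\pi$ is bi-Lipschitz equivalent to the plane, but does not satisfy the segment inequality. Indeed, a set of pairs of positive measure in the unit ball is joined only by geodesics through the apex. If $g$ is the indicator function of the ball of small radius $h$ around the apex, the left side of the inequality is at least a constant times $h$, while the right side is of order $h^2$.
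\end{example}

\section{Construction of the space}\label{sec:space}

\subsection{Gluing sets}
Fix an even integer $M\ge100$ and put $\lambda_j=M^{-j}$ for $j\in\N=\{1,2,\dots\}$. Fix unit vectors $e_j\in\R^2$ such that every tail of the sequence $(e_j)$ is dense in the unit circle.

A \emph{$j$-cell} is a closed square of side $\lambda_j$, with sides parallel to the axes and center in $\lambda_j\Z^2$. Let $G_j$ be the union of the boundaries of the $j$-cells. We define closed sets $K_j^+,K_j^-\subset\R^2$ by induction on $j$. Call the $j$-cell with center $c$ \emph{free} if
\[
\dist(c,K_k^+\cup K_k^-)\ge2\lambda_j\qquad\text{for all }k<j.
\]
To a free $j$-cell we associate the two \emph{slits}
\[
S_c^\pm=\{c\pm te_j:\ \lambda_j/20\le t\le\lambda_j/10\},
\]
and we set
\[
K_j^\pm=G_j\cup\bigcup_cS_c^\pm,
\]
where $c$ ranges over the centers of the free $j$-cells. Let $I=\N\times\{+,-\}$. For $i=(j,\pm)\in I$ we write $K_i=K_j^\pm$ and $\lambda_i=\lambda_j$, and we call $j$ the \emph{level} of $i$. Every point of the plane is within distance $\lambda_i/2$ of $K_i$.

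\begin{lemma}\label{lem:sets}
Let $D\subset\R^2$ be a closed disc of radius $r$.
\begin{itemize}
\item[(1)] At most six of the sets $K_i$ with $\lambda_i>4r$ meet $D$. Their intersections with $D$ are contained in a union of three lines.
\item[(2)] For every $\varepsilon>0$ there is $N_\varepsilon$, independent of $D$, such that at most $N_\varepsilon$ of the sets $K_i$ with $\lambda_i>\varepsilon r$ meet $D$. Their intersections with $D$ are contained in a union of $N_\varepsilon$ lines.
\item[(3)] For every $a\in\R^2$ and every $j$ there is a free $j$-cell whose center is within distance $14\lambda_j$ of $a$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Consider levels $j\le k$ with $\lambda_k>4r$. The horizontal lines of $G_j$ have heights in $\lambda_j(\Z+\frac12)$. If $j<k$, this set is contained in $\lambda_k\Z$, because $M$ is even. So a horizontal line of $G_j$ and one of $G_k$ are at distance at least $\lambda_k/2>2r$, unless $j=k$ and the lines coincide. The same holds for vertical lines.

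Slits of two different free cells, of levels $j\le k$, are at distance at least $4\lambda_k/5>2r$. For $j=k$ this is clear, and for $j<k$ it follows from freeness. Hence, among the levels in question, $D$ meets at most one horizontal line, one vertical line, and the slits of one cell. These slits are collinear, and at most three levels occur.

(2) Cover $D$ by a bounded number of discs of radius $\varepsilon r/4$ and apply (1).

(3) Consider the $19\times19$ block of centers of $j$-cells whose middle point is a center closest to $a$. These centers are within $14\lambda_j$ of $a$. By (1), the sets $K_k^\pm$ with $k<j$ meet the closed disc of radius $16\lambda_j$ around $a$ inside three lines. The $2\lambda_j$-neighborhood of a line contains at most six centers in each row, or at most six in each column, since $4\sqrt2<6$. As $3\cdot6\cdot19<19^2$, some center of the block belongs to a free cell.
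\end{proof}

For $a\in\R^2$ and $r>0$ put $I(a,r)=\{i\in I:\ K_i\cap B(a,r)\ne\varnothing\}$. This set contains every $i$ with $\lambda_i\le r$. By Lemma~\ref{lem:sets}(1) it contains at most eight other indices, since at most one level satisfies $r<\lambda_j\le4r$. Therefore
\begin{equation}\label{eq:sum}
\sum_{i\in I(a,r)}\min\{\lambda_i,r\}\le11r.
\end{equation}

\subsection{The metric and the measure}
Let $\Omega=\{0,1\}^I$, with the uniform product measure $\nu$. We call $\omega_i$ the $i$-th \emph{digit} of $\omega\in\Omega$. For $(a,\omega),(b,\eta)\in\R^2\times\Omega$, let
\[
d\big((a,\omega),(b,\eta)\big)
\]
be the infimum of the lengths of planar paths from $a$ to $b$ which meet $K_i$ for every $i$ with $\omega_i\ne\eta_i$. Making one excursion from $a$ to each of these sets, we get
\begin{equation}\label{eq:excursion}
|a-b|\le d\big((a,\omega),(b,\eta)\big)\le|a-b|+2\sum_{i:\,\omega_i\ne\eta_i}\dist(a,K_i)\le|a-b|+\sum_{i:\,\omega_i\ne\eta_i}\lambda_i.
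\end{equation}
The infimum is attained, by the Arzel\`a--Ascoli theorem and because the $K_i$ are closed. Concatenation of paths shows that $d$ is a pseudometric.

Let $(X,d)$ be the associated metric space and $q\colon\R^2\times\Omega\to X$ the quotient map. Define $\varphi\colon X\to\R^2$ by $\varphi(q(a,\omega))=a$. This map is $1$-Lipschitz, and it is an isometry on each \emph{sheet} $q(\R^2\times\{\omega\})$. By \eqref{eq:excursion} the map $q$ is continuous, and so $X$ is proper.

The space $X$ is geodesic. Indeed, parametrize a shortest admissible planar path by arc length, and change each digit which has to be changed at the first time the path meets the corresponding set $K_i$. This gives a $1$-Lipschitz curve in $X$.

The definition of $d$ shows that
\begin{equation}\label{eq:digit}
d\big((a,\omega),(b,\eta)\big)<\dist(a,K_i)\quad\Longrightarrow\quad\omega_i=\eta_i.
\end{equation}
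Thus the $i$-th digit is well defined and locally constant on $X\setminus\varphi^{-1}(K_i)$. Finally we set $m=q_*(\leb^2\otimes\nu)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
For $x=q(a,\omega)$ and $r>0$ let
\begin{equation}\label{eq:box}
\Omega'=\{\eta\in\Omega:\ \eta_i=\omega_i\text{ for all }i\notin I(a,r)\},\qquad P=B(a,r)\times\Omega'.
\end{equation}
By \eqref{eq:digit}, \eqref{eq:excursion} and \eqref{eq:sum},
\begin{equation}\label{eq:ballbox}
q^{-1}(B(x,r))\subset P\subset q^{-1}(B(x,24r)).
\end{equation}
If $r\ge1$ then $\Omega'=\Omega$. If $r\le1$, the number of indices outside $I(a,r)$ differs from $2\log_M(1/r)$ by a bounded amount. Hence $\nu(\Omega')\simeq r^{Q-2}$, where $Q=2+\log_M4$. It follows that $m(B(x,r))\simeq r^Q$ for $r\le1$ and $m(B(x,r))\simeq r^2$ for $r\ge1$. In particular $m$ is doubling. Moreover $Q\to2$ as $M\to\infty$.
\end{proof}

\subsection{The Poincar\'e inequality}

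\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $f\colon X\to\R$ be Lipschitz. For $\eta\in\Omega$ put $f_\eta=f\circ q(\cdot,\eta)$ and $g_\eta=(\Lip f)\circ q(\cdot,\eta)$. Then $|\nabla f_\eta|\le g_\eta$ almost everywhere in the plane. Fix $x=q(a,\omega)$ and $r>0$, let $D=B(a,r)$, and let $\Omega'$ be as in \eqref{eq:box}. In this proof $C$ denotes absolute constants.

We claim that if $i\in I(a,r)$ and a Lipschitz function $h\colon\R^2\to\R$ vanishes on $K_i$, then
\begin{equation}\label{eq:trace}
\int_D|h|\le C\min\{\lambda_i,r\}\int_{3D}|\nabla h|.
\end{equation}
If $h$ vanishes on one side of a square $T$ of side $s$, integration along perpendicular segments gives $\int_T|h|\le s\int_T|\nabla h|$. When $\lambda_i\le r$, we apply this to the cells of the level of $i$ which meet $D$. They lie in $3D$, and \eqref{eq:trace} follows. When $\lambda_i>r$, the set $K_i$ contains a segment of length $r/20$ which meets $D$. A square $T$ erected on this segment lies in $3D$. So the mean $h_T$ of $h$ over $T$ satisfies $|h_T|\le Cr^{-1}\int_{3D}|\nabla h|$. The Euclidean Poincar\'e inequality gives $\int_{3D}|h-h_T|\le Cr\int_{3D}|\nabla h|$, and \eqref{eq:trace} follows again.

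Let $\mathbb E$ denote the mean over $\eta\in\Omega'$ with respect to $\nu$, and put $\bar f=\mathbb Ef_\eta$. Write $\eta^i$ for $\eta$ with the $i$-th digit changed. Resample the digits in $I(a,r)$ one at a time. Since $\eta\mapsto f_\eta(b)$ is continuous, this gives
\[
\mathbb E|f_\eta(b)-\bar f(b)|\le\sum_{i\in I(a,r)}\mathbb E|f_\eta(b)-f_{\eta^i}(b)|,\qquad b\in\R^2.
\]
The function $f_\eta-f_{\eta^i}$ vanishes on $K_i$. Thus \eqref{eq:trace} and \eqref{eq:sum} yield
\[
\mathbb E\int_D|f_\eta-\bar f|\le Cr\,\mathbb E\int_{3D}g_\eta.
\]
If $c$ is the mean of $\bar f$ over $D$, the Euclidean Poincar\'e inequality also gives $\int_D|\bar f-c|\le Cr\,\mathbb E\int_Dg_\eta$. Add these estimates and multiply by $\nu(\Omega')$. Using \eqref{eq:ballbox}, and hence $q(3D\times\Omega')\subset B(x,27r)$, we arrive at
\[
\int_{B(x,r)}|f-c|\ud m\le Cr\int_{B(x,27r)}\Lip f\ud m.
\]
As $m$ is doubling, this is \eqref{eq:PI}.
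\end{proof}

\section{The direction of maximal speed}\label{sec:speed}

For the rest of the paper, $\rho$ is a geodesic metric on $X$ with
\[
L^{-1}d\le\rho\le Ld
\]
for some $L\ge1$, and $\mu$ is a locally doubling measure. Aiming at a contradiction, we assume that $(X,\rho,\mu)$ has diffuse geodesics. Balls, geodesics and Lipschitz curves in $X$ are now taken with respect to $\rho$. Note that $\varphi$ is $L$-Lipschitz. Also, we can \emph{slide} any point along a sheet by a vector $u\in\R^2$, which moves it by at most $L|u|$ in the metric $\rho$.

The goal of this section is the following proposition. It is a counterpart, for our space, of the asymptotic linearity of Lipschitz functions \cite{Che99} and of the description of blow-ups of charts in \cite{CKS16}. We give a direct proof. The passage from a speed bound outside a small set to the distance bound in (1) is a scale invariant form of the argument in \cite[Proposition 3.2]{CS20}.

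\begin{proposition}\label{prop:speed}
For every $\theta\in(0,1)$ there are a point $z_0\in X$, a unit vector $v\in\R^2$ and a number $\kappa\in[(2L)^{-1},2L]$ such that the following hold for $x,y\in B(z_0,R)$, as $R\to0$.
\begin{itemize}
\item[(1)] We have $|\varphi(x)-\varphi(y)|\le(1+\theta)\kappa\rho(x,y)+o(R)$.
\item[(2)] Suppose that $d(x,y)=|\varphi(x)-\varphi(y)|$, and that $\varphi(x)-\varphi(y)$ is a real multiple of a unit vector $e$ with $|e-v|\le\theta$. Then
\[
\kappa\rho(x,y)\le(1+3L^2\theta)|\varphi(x)-\varphi(y)|+o(R).
\]
\end{itemize}
The terms $o(R)$ are uniform in $x$, $y$ and $e$.
\end{proposition}

\subsection{Choice of the base point}
For $x\in X$ let $V(x)\subset\R^2$ be the set of all right derivatives $(\varphi\circ\gamma)'(0)$, where $\gamma\colon[0,1]\to X$ is a $1$-Lipschitz curve with $\gamma(0)=x$ for which this derivative exists. Put
\[
s(x)=\sup\{|w|:\ w\in V(x)\}.
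\]
Then $s\le L$, and sliding along a sheet shows that $s\ge L^{-1}$. Each set $\{s>c\}$ is the image under $\ev_0$ of a Borel subset of the Polish space of $1$-Lipschitz curves. It is therefore analytic, so $s$ is $\mu$-measurable. By the definition of $s$, every $1$-Lipschitz curve $\gamma$ satisfies
\begin{equation}\label{eq:ug}
|(\varphi\circ\gamma)'(t)|\le s(\gamma(t))\qquad\text{for almost every }t.
\end{equation}

Fix $\theta\in(0,1)$. For $w\in\Q^2$ and rational $t_0\in(0,1)$, consider the set of $z\in X$ such that
\begin{itemize}
\item[(a)] $s(z)\le(1+\theta)|w|$, and
\item[(b)] there is a $1$-Lipschitz curve $\gamma$ with $\gamma(0)=z$ and
\[
|\varphi(\gamma(t))-\varphi(z)-tw|\le\theta t\qquad\text{for }0\le t\le t_0.
\]
\end{itemize}
Condition (b) is closed, so these sets are measurable. They cover $X$: given $z$, choose $w$ close to an element of $V(z)$ whose norm is close to $s(z)$. Hence one of them contains a compact set $Z$ with $\mu(Z)>0$.

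We fix this $Z$, the corresponding $w$ and $t_0$, and a density point $z_0$ of $Z$. Put $\kappa=|w|$ and $v=w/\kappa$. Conditions (a) and (b) give $(2L)^{-1}\le\kappa\le2L$. In the rest of this section, $C$ denotes constants depending only on $L$.

\begin{proof}[Proof of Proposition~\ref{prop:speed}(1)]
Let $\varepsilon\in(0,1/2)$. We apply Definition~\ref{def:diffuse} with $B=B(z_0,2R)$, $U=X\setminus Z$, and the balls of radius $2\varepsilon R$ around $x$ and $y$. Since $z_0$ is a density point, this is possible for all small $R$, independently of $x$ and $y$. We obtain a geodesic from a point $x'\in B(x,2\varepsilon R)$ to a point $y'\in B(y,2\varepsilon R)$ whose length outside $Z$ is at most $2\varepsilon R$. By \eqref{eq:ug} and (a),
\[
|\varphi(x')-\varphi(y')|\le(1+\theta)\kappa\rho(x',y')+2L\varepsilon R.
\]
Thus $|\varphi(x)-\varphi(y)|\le(1+\theta)\kappa\rho(x,y)+C\varepsilon R$. As $\varepsilon$ was arbitrary, the claim follows.
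\end{proof}

\subsection{Travelling at maximal speed}

\begin{lemma}\label{lem:step}
For $x\in B(z_0,R)$ and $0\le t\le R$ there is $x'\in X$ with
\[
\varphi(x')=\varphi(x)+tw\qquad\text{and}\qquad\rho(x,x')\le(1+L\theta)t+o(R).
\]
\end{lemma}

\begin{proof}
We may assume that $R\le t_0$. By \eqref{eq:dense} there is $z\in Z$ with $\rho(x,z)=o(R)$. If $\gamma$ is the curve from (b), then $\varphi(\gamma(t))$ differs from $\varphi(x)+tw$ by a vector of length at most $\theta t+o(R)$. Slide $\gamma(t)$ along a sheet to correct this difference.
\end{proof}

Lemma~\ref{lem:step} does not tell us on which sheet we arrive. We control this by taking many short steps, and sliding whenever we are near a gluing set of comparatively large scale.

\begin{lemma}\label{lem:sheet}
If $x=q(a,\omega)$ and $y=q(a+tw,\omega)$ lie in $B(z_0,R)$, where $t\ge0$, then
\[
\rho(x,y)\le(1+L\theta)t+o(R).
\]
\end{lemma}

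\begin{proof}
We have $t\le2LR/\kappa\le4L^2R$. Fix $\varepsilon\in(0,1)$, and let $K$ be the union of the sets $K_i$ with $\lambda_i>\varepsilon R$. For an integer $n$, to be chosen shortly, put
\[
\tau=t/n,\qquad h=9L^4R/n.
\]
Given $a'\in B(a,\varepsilon R)\subset\R^2$, call $k\in\{0,\dots,n-1\}$ \emph{bad} if $\dist(a'+k\tau w,K)<h$.

The relevant points of $K$ lie in a disc of radius $CR$. By Lemma~\ref{lem:sets}(2), they lie on $N$ lines, where $N$ depends only on $\varepsilon$ and $L$. For fixed $k$, the points $a'$ for which $k$ is bad are therefore covered by $N$ strips of width $2h$. They make up a fraction at most
\[
\frac{4Nh\varepsilon R}{\pi\varepsilon^2R^2}\le\frac{CN}{\varepsilon n}
\]
of $B(a,\varepsilon R)$. Choose $n$, depending only on $\varepsilon$ and $L$, so that this is at most $\varepsilon$. By averaging, there is an $a'$ for which at most $\varepsilon n$ indices are bad.

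We now construct points $x_k=q(a'+k\tau w,\omega^k)$, for $0\le k\le n$, such that
\begin{equation}\label{eq:coarse}
\omega^k_i=\omega_i\qquad\text{whenever }\lambda_i>\varepsilon R.
\end{equation}
Start with $\omega^0=\omega$. If $k$ is bad, put $\omega^{k+1}=\omega^k$. Then $\rho(x_k,x_{k+1})\le2L^2\tau$. If $k$ is not bad, obtain $x_{k+1}$ from $x_k$ by Lemma~\ref{lem:step}, so that
\[
\rho(x_k,x_{k+1})\le(1+L\theta)\tau+o(R).
\]
These two bounds keep all the points in $B(z_0,CR)$ for small $R$, and we use the lemma with $CR$ in place of $R$. In the second case,
\[
d(x_k,x_{k+1})\le8L^4R/n+o(R)<h\le\dist(\varphi(x_k),K)
\]
for small $R$. Hence \eqref{eq:digit} shows that \eqref{eq:coarse} persists.

At the two ends we have $d(x,x_0)\le\varepsilon R$ and, by \eqref{eq:coarse} and \eqref{eq:excursion}, $d(x_n,y)\le4\varepsilon R$. Summing over all steps gives
\[
\rho(x,y)\le(1+L\theta)t+n\cdot o(R)+2L^2\varepsilon t+5L\varepsilon R.
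\]
Since $n$ does not depend on $R$, the right side is at most $(1+L\theta)t+C\varepsilon R$ for small $R$. As $\varepsilon$ was arbitrary, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:speed}(2)]
Interchanging $x$ and $y$ if necessary, write $x=q(a,\omega)$ and $y=q(a+le,\eta)$ with $l\ge0$.

Assume first that $\eta=\omega$. Apply Lemma~\ref{lem:sheet}, with $CR$ in place of $R$, to $x$ and $q(a+lv,\omega)$. Then slide by $l(e-v)$. We get
\begin{equation}\label{eq:samesheet}
\kappa\rho(x,y)\le(1+L\theta)l+\kappa L\theta l+o(R)\le(1+3L^2\theta)l+o(R).
\end{equation}

In general, the assumption $d(x,y)=l$ means that the segment $[a,a+le]$ meets $K_i$ whenever $\omega_i\ne\eta_i$. Fix $\varepsilon>0$. By Lemma~\ref{lem:sets}(2), the number of such indices with $\lambda_i>\varepsilon R$ is at most some $N=N(\varepsilon,L)$. Travel along the segment starting from $x$, and change each of these digits at a point of the corresponding set $K_i$.

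The resulting path lies in $B(z_0,CR)$ and consists of at most $N+1$ pieces, each contained in a sheet. By \eqref{eq:excursion} it ends within $d$-distance $3\varepsilon R$ of $y$. Applying \eqref{eq:samesheet} to each piece, we find
\[
\kappa\rho(x,y)\le(1+3L^2\theta)l+(N+1)\,o(R)+C\varepsilon R.
\]
Again $\varepsilon$ was arbitrary, and the proof is complete.
\end{proof}

\section{Confluence of geodesics}\label{sec:confluence}

For a line $\Lambda\subset\R^2$ and $h>0$, consider the open set
\[
U_h(\Lambda)=\{x\in X:\ \dist(\varphi(x),\Lambda)<h\}.
\]
A standard porosity argument shows that these sets are uniformly small, although we know nothing about $\mu$ except that it is locally doubling.

\begin{lemma}\label{lem:strip}
For every $\delta>0$ there is $\beta>0$ such that
\[
\mu(U_{\beta r}(\Lambda)\cap2B)\le\delta\mu(B)
\]
for every line $\Lambda$ and every ball $B\subset X$ of radius $r\le1/10$.
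\end{lemma}

\begin{proof}
Write $U_h=U_h(\Lambda)$ and let $h\le r/(4L)$. Choose a maximal $8Lh$-separated set $\{z_\alpha\}$ in $U_h\cap2B$. Slide $z_\alpha$ by a vector of length at most $3h$ to a point $z_\alpha'$ with $\dist(\varphi(z_\alpha'),\Lambda)=3h$. The balls $B(z'_\alpha,h/L)\subset B(z_\alpha,4Lh)$ are pairwise disjoint, and they lie in $(U_{4h}\setminus U_{2h})\cap3B$. The balls $B(z_\alpha,8Lh)$ cover $U_h\cap2B$. Hence
\[
\mu(U_h\cap2B)\le C\mu\big((U_{4h}\setminus U_{2h})\cap3B\big),
\]
where $C$ depends only on $L$ and $C_\mu$. Apply this with $h=4^{-k}r/L$ for $k=1,\dots,n$. The sets on the right are disjoint, so
\[
n\,\mu(U_{4^{-n}r/L}\cap2B)\le C\mu(3B)\le CC_\mu^2\,\mu(B).
\]
Take $n$ large and $\beta=4^{-n}/L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
We keep the assumptions of Section~\ref{sec:speed}. Put $\varepsilon=1/(2000L^2)$. Let $\delta$ be given by Definition~\ref{def:diffuse}, and then $\beta$ by Lemma~\ref{lem:strip}. Choose $\theta>0$ with
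\[
3L^2\theta\le1/10\qquad\text{and}\qquad\sqrt\theta\le20\beta,
\]
and let $z_0$, $v$ and $\kappa$ be as in Proposition~\ref{prop:speed}.

There are arbitrarily large $j$ with $|e_j-v|\le\theta$. For such $j$ write
\[
\lambda=\lambda_j,\qquad r=20L\lambda,\qquad B=B(z_0,r).
\]
We use Proposition~\ref{prop:speed} with $R=2r$, so its error terms are $o(\lambda)$. We take $j$ so large that $r\le\min\{\delta,1/10\}$ and that these error terms can be absorbed where indicated below.

Write $z_0=q(a,\omega)$. By Lemma~\ref{lem:sets}(3) there is a free $j$-cell whose center $c$ satisfies $|c-a|\le14\lambda$. Let $\Lambda=c+\R e_j$ be the line containing its slits. Let $\omega'$ be obtained from $\omega$ by changing the two digits of level $j$, and put
\[
x_0=q(c,\omega),\qquad x_1=q(c,\omega'),\qquad B_k=B(x_k,\varepsilon r)\quad(k=0,1).
\]
Here $\varepsilon r=\lambda/(100L)$. The planar path
\begin{equation}\label{eq:loop}
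c\ \longrightarrow\ c-\tfrac{\lambda}{20}e_j\ \longrightarrow\ c+\tfrac{\lambda}{20}e_j\ \longrightarrow\ c
\end{equation}
meets both slits, so $d(x_0,x_1)\le\lambda/5$. Thus $B_0,B_1\subset B$. Let $\gamma$ be an arbitrary geodesic from a point $x\in B_0$ to a point $y\in B_1$. It lies in $2B$.

\medskip\noindent
\emph{Step 1: the projection of $\gamma$ stays in the interior of the cell.}
The path \eqref{eq:loop} lifts to a path from $x_0$ to $x_1$ in $B$, each of whose three pieces lies in a sheet and is parallel to $e_j$. By Proposition~\ref{prop:speed}(2),
\[
\kappa\rho(x,y)\le\kappa\rho(x_0,x_1)+2\kappa\varepsilon r\le\frac{11}{10}\cdot\frac\lambda5+\frac{\lambda}{25}+o(\lambda)\le\frac{3\lambda}{10}.
\]
Since $|\varphi(x)-c|<\lambda/100$, Proposition~\ref{prop:speed}(1) gives, for every point $z$ of $\gamma$,
\[
|\varphi(z)-c|\le\frac{\lambda}{100}+\frac{11}{10}\cdot\frac{3\lambda}{10}+o(\lambda)<\frac\lambda2.
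\]

\medskip\noindent
\emph{Step 2: the geodesic visits both slits.}
We have $d(x,x_0),d(y,x_1)<\lambda/100$ and $\dist(c,K_j^\pm)=\lambda/20$. By \eqref{eq:digit}, the points $x$ and $y$ differ in both digits of level $j$. So $\varphi\circ\gamma$ meets $K_j^+$ and $K_j^-$. By Step 1, there are points $p^\pm$ on $\gamma$ with $\varphi(p^\pm)\in S_c^\pm$. Put
\[
l=|\varphi(p^+)-\varphi(p^-)|\in[\lambda/10,\lambda/5].
\]

We claim that $d(p^+,p^-)=l$. As the cell is free, $\varphi\circ\gamma$ misses all gluing sets of level less than $j$. Thus $p^+$ and $p^-$ agree in all digits of those levels. The segment $[\varphi(p^-),\varphi(p^+)]$ meets $K_j^-$ and $K_j^+$ at its endpoints. For $k>j$ it is longer than the diameter of a $k$-cell, so it meets $G_k$. Hence this segment is admissible in the definition of $d(p^+,p^-)$, which proves the claim.

\medskip\noindent
\emph{Step 3: between the slits the geodesic stays near $\Lambda$.}
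Let $z$ be a point of $\gamma$ between $p^-$ and $p^+$, so that $\rho(p^-,z)+\rho(z,p^+)=\rho(p^-,p^+)$. Apply part (1) of Proposition~\ref{prop:speed} twice, and then part (2), which is available by Step 2. We get
\begin{align*}
|\varphi(p^-)-\varphi(z)|+|\varphi(z)-\varphi(p^+)|
&\le(1+\theta)\kappa\rho(p^-,p^+)+o(\lambda)\\
&\le(1+\theta)(1+3L^2\theta)l+o(\lambda)\le l+E,
\end{align*}
where $E=2L^2\theta\lambda\le\lambda/15$. So $\varphi(z)$ lies in a solid ellipse with foci on $\Lambda$. Its semi-minor axis is
\[
\tfrac12\sqrt{E(2l+E)}\le\tfrac12\sqrt{E\lambda/2}=\tfrac12L\sqrt\theta\,\lambda<\beta r.
\]
Therefore the arc of $\gamma$ between $p^-$ and $p^+$ lies in $U=U_{\beta r}(\Lambda)$. Its length is
\[
\rho(p^-,p^+)\ge\frac lL\ge\frac{\lambda}{10L}>\varepsilon r.
\]

\medskip
We have shown that every geodesic from $B_0$ to $B_1$ has length more than $\varepsilon r$ inside $U$. On the other hand, $\mu(U\cap2B)\le\delta\mu(B)$ by Lemma~\ref{lem:strip}. This contradicts the choice of $\delta$.
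\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Suppose there is a bi-Lipschitz homeomorphism from $X$ onto a space as in Proposition~\ref{prop:conditions}. Pull the metric and the measure back to $X$. By that proposition the resulting space has diffuse geodesics, contrary to Theorem~\ref{thm:main}(3).
\end{proof}

\begin{remark}\label{rem:compact}
The sets $K_i$ are $\Z^2$-periodic, so $\Z^2$ acts on $X$ by measure preserving isometries. The quotient is a compact geodesic space which is locally isometric to $X$. It is Ahlfors $Q$-regular and supports a $1$-Poincar\'e inequality. It also satisfies Theorem~\ref{thm:main}(3), because geodesic metrics and measures lift to $X$, and Definition~\ref{def:diffuse} involves only small balls.
\end{remark}

\end{document}
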